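\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\newcommand{\diam}{\operatorname{diam}}

\title[Monodromy extensions of branched covers]{Monodromy extensions of branched covers between topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Aaltonen by determining when the normal closure of the unbranched part of a discrete open map between topological manifolds extends to a pair of discrete orbit maps. This happens exactly when every branch value is the endpoint of a ray whose lifts converge and whose inertia group is transitive on the lifts with a common limit. The criterion can fail for a completed covering, and it can hold for a map that is neither complete nor stable. We also characterize the existence of an extension with an invariant metric, and we determine which discrete open maps between manifolds are factors of discrete orbit maps on locally compact spaces.
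\end{abstract}

\maketitle

\section{Introduction}

A covering $f\colon X\to Z$ between manifolds can be recovered from a group action. Its monodromy group $G$ acts on the cover $Y$ of $Z$ that corresponds to the kernel of the monodromy, and $f$ is the projection $Y/H\to Y/G$ for a subgroup $H\subset G$. We study the same problem for \emph{branched covers}, that is, for discrete and open maps, of possibly infinite degree.

Let $f\colon X\to Z$ be a branched cover between topological $n$-manifolds, $n\ge2$, and let $B_f$ be the set of points at which $f$ is not a local homeomorphism. We call $Z'\subset Z$ a \emph{covering set} of $f$ if $Z'$ is open and dense, its complement does not locally separate $Z$, and $f$ restricts to a covering $X':=f^{-1}(Z')\to Z'$. Given a covering set, let $q'\colon Y'\to Z'$ be the normal covering that corresponds to the kernel of the monodromy of $f|X'$. Then $q'=f\circ p'$ for a normal covering $p'\colon Y'\to X'$. We write $G$ and $H$ for the deck groups of $q'$ and $p'$. The following is Question 1 of Aaltonen \cite{A}, where it is posed for $Z'=Z\setminus f(B_f)$.

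\begin{Quest}\label{Q}
Can $Y'$ be embedded densely in a locally connected Hausdorff space $Y$, with $Y\setminus Y'$ not locally separating $Y$, so that $p'$ and $q'$ extend to discrete orbit maps $p$ and $q$ in a commutative diagram
\[
\xymatrix{ & Y\ar[ld]_p\ar[rd]^q & \\ X\ar[rr]^f & & Z\,?}
\]
\end{Quest}

We call such a triple $(Y,p,q)$ a \emph{monodromy extension} of $f$. It is a \emph{monodromy representation} if $p$ and $q$ are also completed coverings, that is, completions of coverings in the sense of Fox \cite{F}.

For compact manifolds a monodromy representation was constructed by Berstein and Edmonds \cite{BE}, using \cite{E}; this construction is studied further in \cite{A2,AP}. In infinite degree, Montesinos \cite{M} showed that the completion of a normal covering need not be discrete. Aaltonen proved that a completed covering between PL manifolds has a monodromy representation if and only if it is stable, and a locally compact one if and only if its local monodromy groups are moreover finite \cite[Theorems 1.9 and 1.11]{A}.\footnote{Numbers of statements in \cite{A} refer to the arXiv version.} Later Brunswic \cite{B} developed a Galois theory of Fox's branched coverings over general spaces, which includes a description of the fibres by paths and conditions for the deck group to be transitive on them. In all these works the space $Y$ is Fox's completion. Question \ref{Q} requires neither this nor the completeness of $f$, and we will see that its answer is different.

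A \emph{ray to} $z\in Z$ is a map $\gamma\colon[0,1)\to Z'$ with $\gamma(t)\to z$ as $t\to1$. Let $U$ be a connected open neighbourhood of $z$, and choose $t$ with $\gamma[t,1)\subset U$. Consider the loops that follow $\gamma$ from $\gamma(0)$ to $\gamma(t)$, run through a loop in $U\cap Z'$, and return along $\gamma$. Their monodromies form a group $M(\gamma,U)$ of permutations of $f^{-1}\{\gamma(0)\}$, which does not depend on $t$. The \emph{inertia group} of $\gamma$ is
\[
I(\gamma):=\bigcap_{U}M(\gamma,U).
\]
We say that $\gamma$ is \emph{adapted} if every lift of $\gamma$ by $f$ converges in $X$, and any two lifts with the same limit start in the same $I(\gamma)$-orbit. Our main theorem answers Question \ref{Q} with no additional hypothesis.

\begin{Thm}\label{main}
Let $f\colon X\to Z$ be a branched cover between topological manifolds, with covering set $Z'$. Then $f$ has a monodromy extension if and only if there is an adapted ray to every point of $Z\setminus Z'$.

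In this case $Y$ can be chosen regular and first countable. If $Z\setminus Z'$ is countable, then $Y$ can be chosen separable and metrizable.
\end{Thm}

For surfaces $f(B_f)$ is countable by Sto\"ilow's theorem. So in dimension two, whenever the question of \cite{A} has a solution, it has a metrizable one. The next theorem shows that this fails in every higher dimension. It also shows that completeness of $f$ is neither necessary nor sufficient in Question \ref{Q}.

\begin{Thm}\label{examples}
There are branched covers $f$ with covering set $Z\setminus f(B_f)$ and local index at most two, of each of the following kinds.
\begin{itemize}
\item[(a)] For $n\ge2$, a completed covering $\R^n\to S^2\times\R^{n-2}$ that has no monodromy extension.
\item[(b)] For $n\ge2$, a completed covering $\R^n\to S^n$ that has a monodromy extension but no monodromy representation. For $n\ge3$ it has no metrizable monodromy extension.
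\item[(c)] For $n\ge2$, a map $\R^n\to S^n$ that has a monodromy extension and is not a completed covering.
\item[(d)] For $n\ge3$, a completed covering $\R^n\to S^n$ whose monodromy representation exists and is not locally compact.
\end{itemize}
\end{Thm}

We do not characterize the maps that have a metrizable extension in dimensions $n\geq 3$.

\medskip
\noindent\textbf{Invariant metrics and local compactness.} We say that $f$ is \emph{stable at} $z$ if $M(\gamma,U)=I(\gamma)$ for some ray $\gamma$ to $z$ and some $U$, and \emph{stable} if this holds at every point. On PL manifolds this is the notion of \cite{A}; see Remark \ref{agree}. Stability turns out to be the condition for solving Question \ref{Q} by an isometric action.

\begin{Thm}\label{rep}
For a branched cover $f$ between topological manifolds, with a covering set, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a stable completed covering;
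\item[(b)] $f$ has a monodromy representation;
\item[(c)] $f$ has a monodromy extension whose topology is induced by a $G$-invariant metric.
\end{itemize}
\end{Thm}

Completed coverings between manifolds are always discrete (Remark \ref{discrete}), so Theorem \ref{rep} contains \cite[Theorem 1.9]{A}. The equivalence of (a) and (b) rests on Lemma \ref{stable}, which is essentially known from \cite{M,A,B}.

In \cite[Theorem 1.8]{A} polyhedral metrics are pulled back to locally compact representations. We remove both restrictions.

\begin{Thm}\label{metric}
Let $(Y,p,q)$ be a monodromy representation of $f\colon X\to Z$. Every path in $Z$ has a lift by $q$ from every point over its initial point. If $d$ is a length metric inducing the topology of $Z$, then
\[
d^*(a,b):=\inf\{\ell(q\circ\beta):\beta\text{ is a path from $a$ to $b$}\}
\]
is a $G$-invariant length metric inducing the topology of $Y$. The map $q$ preserves lengths of paths, and $d^*$ is complete if $d$ is.
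\end{Thm}

Our last theorem applies to all branched covers. No covering set is assumed, and the group in (a) is arbitrary.

\begin{Thm}\label{lc}
For a branched cover $f\colon X\to Z$ between topological manifolds the following are equivalent:
\begin{itemize}
\item[(a)] there are a locally compact Hausdorff space $Y$ and an open surjection $p\colon Y\to X$ such that $f\circ p$ is a discrete orbit map;
\item[(b)] every $z\in Z$ has a connected open neighbourhood $U$ such that the components of $f^{-1}(U)$ are mapped properly onto $U$ and fall into finitely many classes up to homeomorphism over $U$;
\item[(c)] $f$ is a completed covering, and for every $z\in Z$ the group $M(\gamma,U)$ is finite for some ray $\gamma$ to $z$ and some $U$;
\item[(d)] $f$ has a covering set and a locally compact monodromy representation.
\end{itemize}
\end{Thm}

This strengthens \cite[Theorems 1.4 and 1.11]{A}. By Theorem \ref{examples}(d), the finiteness condition in (b) cannot be replaced by a bound on the local index, even for stable maps.

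The article is organized as follows. Section \ref{prel} fixes terminology, and Section \ref{threads} expresses adapted rays and stability in terms of Fox's completion. Theorem \ref{main} is proved in Section \ref{ext}, Theorems \ref{rep} and \ref{metric} in Section \ref{reps}, and Theorem \ref{lc} in Section \ref{lcs}. Section \ref{exs} contains the examples.

\section{Preliminaries}\label{prel}

\subsection{Large sets and orbit maps}
Maps are continuous. Manifolds are connected, second countable and without boundary, and have dimension $n\ge2$. A \emph{domain} is a non-empty connected open set.

A subset $A$ of a locally connected space is dense, with a complement that does not locally separate, if $A\cap V$ is non-empty and connected for every domain $V$. If $A$ is also open, it is called \emph{large}. It suffices to test the condition on a basis of domains. Indeed, a splitting of $A\cap V$ into two relatively open sets then gives, by taking closures in $V$, a splitting of $V$.

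An \emph{orbit map} is an open surjection whose fibres are the orbits of a group of homeomorphisms. If $G$ acts on a set, then $G_a$ denotes the stabilizer of a point or subset $a$.

\subsection{Branched covers}
Let $f\colon X\to Z$ be a branched cover between $n$-manifolds. We use the following standard facts; see \v{C}ernavskii \cite{C}, Church and Hemmingsen \cite{CH} and V\"ais\"al\"a \cite{V}.
\begin{itemize}
\item[(B1)] The sets $B_f$ and $f(B_f)$ have dimension at most $n-2$. Hence $X\setminus B_f$ is large, and so is $Z\setminus f(B_f)$ if it is open. It follows that the preimage of a large set is large.
\item[(B2)] Let $x\in X$. For every small enough domain $U\ni f(x)$, the $x$-component $E$ of $f^{-1}(U)$ is a \emph{normal neighbourhood} of $x$: the map $f\colon E\to U$ is proper and $E\cap f^{-1}\{f(x)\}=\{x\}$. These sets form a neighbourhood basis at $x$.
\item[(B3)] Let $U$ be a domain and $E$ a component of $f^{-1}(U)$ such that $f\colon E\to U$ is proper. Then $f|E$ is a finite covering over the domain $U\setminus f(B_f\cap E)$. For every domain $A\subset U$, each component of $E\cap f^{-1}(A)$ is mapped onto $A$.
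\end{itemize}
The degree of $f$ on a normal neighbourhood of $x$ is the \emph{local index} at $x$. It equals one if and only if $x\notin B_f$.

\section{Spreads and threads}\label{threads}

In this section $f\colon X\to Z$ is a branched cover with covering set $Z'$, and $Y'$, $p'$, $q'$, $G$, $H$ are as in the introduction. The group $G$ is countable.

\subsection{Fox's completion}
We recall the construction from \cite{F}; see also \cite{M}. Let $\pi\colon W\to Z'$ be a covering with $W$ connected. A \emph{piece} over a domain $U\subset Z$ is a component of $\pi^{-1}(U\cap Z')$. Every piece covers the connected set $U\cap Z'$. A \emph{thread} $\xi$ over $z\in Z$ assigns to each domain $U\ni z$ a piece $\xi(U)$ over $U$, so that $\xi(V)\subset\xi(U)$ for $V\subset U$. Nested pieces over a decreasing neighbourhood basis at $z$ determine a unique thread.

Let $\wh W$ be the set of threads and $\wh\pi\colon\wh W\to Z$ the projection. For a piece $C$ over $U$, let $\wh C$ be the set of threads $\xi$ over points of $U$ with $\xi(U)=C$. These sets are a basis for a topology, and $\wh\pi$ is Fox's completion of $\pi$, which is unique up to equivalence. It has the following properties.
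\begin{itemize}
\item[(T1)] The space $\wh W$ is Hausdorff, second countable and locally connected, and $W=\wh\pi^{-1}(Z')$ is large in it. The components of $\wh\pi^{-1}(U)$ are the sets $\wh C$, and they satisfy $\wh C\cap W=C$ and $\wh\pi(\wh C)=U$.
\item[(T2)] Every lift to $W$ of a ray to $z$ converges to a thread over $z$. Every thread over $z$ is the limit of such a lift.
\end{itemize}

We write $\wh f\colon\wh X\to Z$ and $\wh q\colon\wh Y\to Z$ for the completions of $f|X'$ and $q'$. A point $x\in X$ determines the thread that assigns to $U$ the intersection of $X'$ with the $x$-component of $f^{-1}(U)$. By (B1) and (B2) this embeds $X$ in $\wh X$. The map $f$ is a completed covering precisely when $X=\wh X$.

The group $G$ acts on $\wh Y$, and it is transitive on the pieces over any domain. The covering $p'$ maps pieces onto pieces. Two pieces over $U$ have the same image if and only if they lie in one $H$-orbit. Thus $\wh p(\xi)(U):=p'(\xi(U))$ defines a continuous $H$-invariant map $\wh p\colon\wh Y\to\wh X$. It is surjective, since nested pieces of $X'$ can be lifted successively to nested pieces of $Y'$.

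\begin{Lem}\label{proper}
Let $U$ be a domain and $E$ a component of $f^{-1}(U)$ such that $f\colon E\to U$ is proper. Then $\wh{E\cap X'}=E$.
\end{Lem}
\begin{proof}
A thread in $\wh{E\cap X'}$ is the limit of a sequence in $E\cap X'$ whose image converges in $U$. By properness a subsequence converges in $E$. Since $\wh X$ is Hausdorff, the thread belongs to $E$. The other inclusion is clear.
\end{proof}

\begin{Rem}\label{discrete}
A completed covering $f$ between manifolds is a branched cover. It is open by (T1). A small basic neighbourhood $\wh C$ of a point is relatively compact, so $f$ maps it properly onto a domain, and $C$ is a covering of finite degree $m$. By openness, no fibre of $f|\wh C$ has more than $m$ points.
\end{Rem}

\subsection{Adapted threads}
\begin{Def}
A thread $\xi\in\wh Y$ is \emph{adapted} if
\begin{itemize}
\item[(A1)] $\wh p(g\xi)\in X$ for all $g\in G$, and
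\item[(A2)] $\wh p(g\xi)=\wh p(g'\xi)$ implies $g'\in HgG_\xi$.
\end{itemize}
\end{Def}
The points of $Y'$ are adapted.

\begin{Lem}\label{dict}
Let $\gamma$ be a ray to $z$, let $\beta$ be a lift of $\gamma$ to $Y'$, and let $\xi$ be the limit of $\beta$. Identify $H\backslash G$ with $f^{-1}\{\gamma(0)\}$ by $Hg\mapsto p'(g\beta(0))$. Then $G$ acts faithfully on this set by right multiplication, and $G_{\xi(U)}$ and $G_\xi$ correspond to $M(\gamma,U)$ and $I(\gamma)$. The ray $\gamma$ is adapted if and only if $\xi$ is adapted. In this case $\wh p(G\xi)=f^{-1}\{z\}$.
\end{Lem}
\begin{proof}
Suppose that the lift of a loop from $\beta(0)$ ends at $\kappa\beta(0)$, where $\kappa\in G$. Then its lift from $g\beta(0)$ ends at $g\kappa\beta(0)$, so its monodromy is $Hg\mapsto Hg\kappa$. By the choice of $Y'$, the monodromy is trivial only if $\kappa=1$.

Let $\gamma[t,1)\subset U$. The lifts from $\beta(t)$ of loops in $U\cap Z'$ end exactly at the points $\kappa\beta(t)$ with $\kappa\in G_{\xi(U)}$. So $G_{\xi(U)}$ corresponds to $M(\gamma,U)$, and $G_\xi=\bigcap_U G_{\xi(U)}$ corresponds to $I(\gamma)$. The lifts of $\gamma$ by $f$ are the paths $p'\circ g\circ\beta$, and they converge in $\wh X$ to $\wh p(g\xi)$. Hence (A1) and (A2) are the two conditions that define an adapted ray.

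Finally, let $x\in f^{-1}\{z\}$ have a normal neighbourhood $E$ over $U$. Choose $g$ with $p'(g\xi(U))=E\cap X'$. By Lemma \ref{proper}, $\wh p(g\xi)\in E\cap f^{-1}\{z\}=\{x\}$. With (A1) this gives the last claim.
\end{proof}

\subsection{Stable neighbourhoods}
A domain $U\ni z$ is a \emph{stable neighbourhood} of $z$ if each component of $\wh q^{-1}(U)$ contains exactly one point over $z$. By (T1), all smaller domains containing $z$ are then stable too. The counting argument in the next proof is that of \cite[Theorem 4.1]{A}.

\begin{Lem}\label{stable}
For $z\in Z$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is stable at $z$;
\item[(b)] $z$ has a stable neighbourhood;
\item[(c)] the fibre $\wh q^{-1}\{z\}$ is discrete;
\item[(d)] $G$ is transitive on $\wh q^{-1}\{z\}$.
\end{itemize}
If these hold, then every thread over $z$ satisfies \textup{(A2)}.
\end{Lem}
\begin{proof}
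Let $\xi$ be a thread over $z$, and let $V\subset U$ be domains containing $z$. The group $G_{\xi(U)}$ is transitive on the pieces over $V$ inside $\xi(U)$, and $\xi(V)$ has stabilizer $G_{\xi(V)}$. Each of these pieces occurs in a thread over $z$. Since $G$ is transitive on the pieces over $U$, it follows that $U$ is stable if and only if $G_{\xi(U)}=G_{\xi(V)}$ for all $V$. By Lemma \ref{dict}, (a) and (b) are equivalent.

Clearly (b) implies (c) and (d). If (b) fails, there is a neighbourhood basis $U_1\supset U_2\supset\cdots$ at $z$ such that each piece over $U_j$ contains at least two pieces over $U_{j+1}$. The fibre is then uncountable. Since $\wh Y$ is second countable and $G$ is countable, (c) and (d) fail.

Finally, let $U$ be stable and $\wh p(g\xi)=\wh p(g'\xi)$. Then $g'\xi(U)=hg\xi(U)$ for some $h\in H$. Hence $g'\xi=hg\xi$, and $g'\in HgG_\xi$.
\end{proof}

\begin{Rem}\label{agree}
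Stability does not depend on the covering set. If $Z''\subset Z'$ is large, then the inclusion $U\cap Z''\subset U\cap Z'$ is surjective on fundamental groups, so both sets give the same group $M(\gamma,U)$. On a PL manifold, stability in the sense of \cite{A} is equivalent to discreteness of $\wh q$ by \cite[Theorem 4.11]{A}, and hence to our notion.
\end{Rem}

\section{Existence of monodromy extensions}\label{ext}

In this section we prove Theorem \ref{main}. Necessity comes from comparing an arbitrary extension with $\wh Y$. For sufficiency we keep one $G$-orbit in each fibre of $\wh q$, and then refine the topology to make these orbits discrete.

\subsection{The threads of an extension}
\begin{Prop}\label{nec}
Let $(Y,p,q)$ be a monodromy extension of $f$. The action of $G$ extends to $Y$, and the fibres of $q$ and $p$ are the orbits of $G$ and $H$. For $y\in Y$, let $\xi_y(U)$ be the intersection of $Y'$ with the $y$-component of $q^{-1}(U)$. Then $\xi_y$ is an adapted thread over $q(y)$, and $G_y\subset G_{\xi_y}$.
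\end{Prop}
\begin{proof}
The $y$-component of $q^{-1}(U)$ is a domain. Its intersection with $Y'$ is therefore non-empty and connected, and it is open and closed in $q'^{-1}(U\cap Z')$. So $\xi_y$ is a thread.

Suppose that $q(y)\in Z'$. Then $\xi_y$ is a point $y'\in Y'$, and every neighbourhood of $y'$ in $Y$ contains some $\xi_y(U)$. By density $y$ lies in the closure of $\xi_y(U)$. Since $Y$ is Hausdorff, $y=y'$. Thus $q^{-1}(Z')=Y'$.

Let $\Gamma$ be a group of homeomorphisms whose orbits are the fibres of $q$. It preserves $Y'$, and restriction to $Y'$ is a homomorphism $\Gamma\to G$. This is injective because $Y'$ is dense. It is surjective because $\Gamma$ is transitive on the fibres of $q'$, on which $G$ acts freely. So we may identify $\Gamma$ with $G$. The same argument identifies the group of $p$ with $H$.

Now $\xi_{gy}=g\xi_y$, so $G_y\subset G_{\xi_y}$. The map $p$ sends the $y$-component of $q^{-1}(U)$ into the $p(y)$-component of $f^{-1}(U)$, so $\wh p(\xi_y)=p(y)$. Hence $\wh p(g\xi_y)=p(gy)\in X$, which is (A1). If $p(gy)=p(g'y)$, then $g'y=hgy$ for some $h\in H$. Thus $g'\in HgG_y\subset HgG_{\xi_y}$, which is (A2).
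\end{proof}

\subsection{One orbit in each fibre}
For the rest of this section, assume that an adapted thread $\xi_z$ has been chosen over every $z\in Z$. Put
\[
Y:=\bigcup_{z\in Z}G\xi_z\subset\wh Y,\qquad p:=\wh p|Y,\qquad q:=\wh q|Y.
\]
Then $Y'\subset Y$. Let $\cS$ be the subspace topology of $Y$.

\begin{Lem}\label{sub}
The space $(Y,\cS)$ is locally connected, and $Y'$ is large in it. The maps $p\colon Y\to X$ and $q\colon Y\to Z$ are surjective, and their fibres are the orbits of $H$ and $G$. If $A\subset Z$ is a domain, then $p$ maps each component of $q^{-1}(A)$ onto a component of $f^{-1}(A)$.
\end{Lem}
\begin{proof}
A basic set $\wh C\cap Y$ contains the connected set $C$ as a dense subset. This gives the first claim. The second follows from (A1), (A2) and Lemma \ref{dict}.

Let $D$ be a component of $q^{-1}(A)$, and let $E$ be the component of $f^{-1}(A)$ containing $p(D)$. Given $x\in E$, choose $w\in p^{-1}\{x\}$, and let $D_1$ be the $w$-component of $q^{-1}(A)$. The pieces $D\cap Y'$ and $D_1\cap Y'$ both have image $E\cap X'$. Hence $hD_1=D$ for some $h\in H$, and $x=p(hw)\in p(D)$.
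\end{proof}

\subsection{Cones}
The fibres of $q$ need not be discrete in $\cS$. We isolate each point $y$ in its fibre by cones with vertex $y$, an idea modelled on McAuley's bow-tie topology \cite{Mc}. The cones must be narrow enough to keep the space regular, and wide enough to keep $p$ open.

\begin{Prop}\label{cones}
Let $z\in Z\setminus Z'$ and $y=\xi_z$. There are $G_y$-invariant sets $N_1\supset N_2\supset\cdots$ containing $y$ with the following properties, where all topological terms in $Y$ refer to $\cS$.
\begin{itemize}
\item[(1)] The set $N_k\setminus\{y\}$ is a domain disjoint from $q^{-1}\{z\}$.
\item[(2)] Every neighbourhood of $y$ contains some $N_k$.
\item[(3)] The closure of $N_{k+1}$ is contained in $N_k$.
\item[(4)] For all $g\in G$ and all $k$, the set $p(gN_k)$ is a neighbourhood of $p(gy)$ in $X$.
\end{itemize}
\end{Prop}
\begin{proof}
\emph{Step 1: a height function.} Fix a closed coordinate unit ball centred at $z$. Let $|\cdot|\colon Z\to[0,1]$ be the Euclidean norm on this ball and $1$ outside it. For $0<r\le1$ put $U_r=\{|\cdot|<r\}$, and let $D_r$ be the $y$-component of $q^{-1}(U_r)$. The sets $D_r$ are $G_y$-invariant and form a neighbourhood basis at $y$. Moreover, $\overline{D_r}\subset D_s$ for $r<s$. Hence
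\[
u(w):=\inf\big(\{1\}\cup\{r:w\in D_r\}\big)
\]
is a continuous $G_y$-invariant function on $Y$ that vanishes only at $y$.

\emph{Step 2: a ray that meets its translates.} List the elements of $G_y$ as $g_1,g_2,\dots$, each occurring infinitely often. Choose points $w_j\in D_{1/j}\cap Y'$. The set $D_{1/j}\cap Y'$ is path-connected and $G_y$-invariant, so it contains a path from $w_j$ through $g_jw_j$ to $w_{j+1}$. Concatenating these paths gives $\beta\colon[0,1)\to Y'$ with $\beta(t)\to y$. Every tail $T=\beta[t,1)$ satisfies
\begin{equation}\label{meet}
gT\cap T\neq\varnothing\quad\text{for all }g\in G_y.
\end{equation}
Put $\gamma=q\circ\beta$. Since $\gamma$ omits $z$, the condition $|\gamma(t)|\to0$ forces $t\to1$.

\emph{Step 3: the cones.} The function $m(r)=\sup\{u(\beta(t)):|\gamma(t)|\le r\}$ is non-decreasing and tends to $0$ as $r\to0$. So there is a continuous $\omega\colon[0,1]\to[0,1]$ with $\omega(0)=0$ and $\omega(r)^2\ge\max\{r,m(r)\}$ for $r>0$. Define
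\[
\varphi\colon Y\setminus\{y\}\to(0,\infty],\qquad \varphi(w)=\frac{u(w)}{\omega(|q(w)|)}.
\]
This function is continuous and $G_y$-invariant. It satisfies $\varphi\ge u$, and $\varphi=\infty$ on $q^{-1}\{z\}\setminus\{y\}$. Also $\varphi(\beta(t))\le\sqrt{u(\beta(t))}\to0$.

Let $N_k$ consist of $y$ and the component of $\{\varphi<1/k\}$ that contains a tail of $\beta$. By \eqref{meet} it is $G_y$-invariant. Property (1) is clear, and (2) holds because $N_k\subset D_{1/k}$. If $w\ne y$ is in the closure of $N_{k+1}$, then $\varphi(w)<1/k$. The $w$-component of $\{\varphi<1/k\}$ is open and meets $N_{k+1}$, so $w\in N_k$. This proves (3).

\emph{Step 4: proof of \textup{(4)}.} Put $x=p(gy)$. Choose $\varepsilon\in(0,1/2)$ so small that
\begin{itemize}
\item the $x$-component $E$ of $f^{-1}(U_{2\varepsilon})$ is a normal neighbourhood of $x$;
\item $\varepsilon<|\gamma(0)|$ and $2\sqrt{2\varepsilon}<1/k$;
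\item $\beta(t)\in N_k$ whenever $|\gamma(t)|<\varepsilon$.
\end{itemize}
We show that $E\cap f^{-1}(U_\varepsilon)\subset p(gN_k)$. The point $x$ belongs to $p(gN_k)$, so consider $x'\in E$ with $0<s:=|f(x')|<\varepsilon$.

Let $t$ be the last time at which $|\gamma(t)|=s$. The annulus $A=\{s/2<|\cdot|<2s\}$ is a domain because $n\ge2$. Let $C$ be the $\beta(t)$-component of $q^{-1}(A)$. The set $C\cup\beta[t,1)\cup\{y\}$ is connected and lies over $U_{2s}$, so $C\subset D_{2s}$. Hence on $C$ we have
\[
\varphi\le\frac{2s}{\sqrt{s/2}}=2\sqrt{2s}<\frac1k .
\]
Since $C$ is connected and contains $\beta(t)\in N_k$, it follows that $C\subset N_k$.

Let $E_A\subset E$ be the $x'$-component of $f^{-1}(A)$. By (B3) it contains a point over $\gamma(t)$, and this point is $p(g'\beta(t))$ for some $g'\in G$. The path $p\circ g'\circ\beta|[t,1)$ stays in $E$. Its limit $p(g'y)$ therefore lies in $E\cap f^{-1}\{z\}=\{x\}$. By (A2) we can write $g'=hg\kappa$ with $h\in H$ and $\kappa\in G_y$. Lemma \ref{sub} now gives
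\[
x'\in E_A=p(g'C)=p(g\kappa C)\subset p(gN_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ has a monodromy extension, then there is an adapted thread over every point by Proposition \ref{nec}. By (T2) and Lemma \ref{dict} there is an adapted ray to every point.

Conversely, adapted rays give adapted threads $\xi_z$, and hence $Y$, $p$ and $q$ as above. For $w=g\xi_z\in Y\setminus Y'$ put $N_k(w)=gN_k$, where $N_k$ is given by Proposition \ref{cones}. This is well defined because $N_k$ is $G_{\xi_z}$-invariant. Let $\cT$ be the topology generated by $\cS$ and all the sets $N_k(w)$. It is Hausdorff and $G$-invariant, and $p$ and $q$ are $\cT$-continuous.

By (1) and (2), the sets $N_k(w)$ form a $\cT$-neighbourhood basis at $w$. By (1), the set $Y'$ is $\cT$-open and keeps its manifold topology. In particular $\cT$ is first countable.

By (1) and Lemma \ref{sub}, each $N_k(w)\cap Y'$ is non-empty and connected. So $Y'$ is $\cT$-dense, and each $N_k(w)$ is $\cT$-connected. Therefore $(Y,\cT)$ is locally connected and $Y'$ is large in it.

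The map $p$ is open by (4), and hence so is $q=f\circ p$. By Lemma \ref{sub} both are orbit maps, and by (1) both are discrete. Thus $(Y,\cT)$ gives a monodromy extension.

The space is regular at the points of $Y'$, which have bases of compact neighbourhoods. It is regular at the other points by (3), since $\cT$-closures are contained in $\cS$-closures. If $Z\setminus Z'$ is countable, there are only countably many sets $N_k(w)$. Then $\cT$ is second countable, and it is metrizable by Urysohn's theorem.
\end{proof}

\section{Existence of monodromy representations}\label{reps}

In this section we prove Theorems \ref{rep} and \ref{metric}.

\subsection{Invariant metrics}
\begin{proof}[Proof of Theorem \ref{rep}]
(a)$\Rightarrow$(b). Every thread is adapted, by $\wh X=X$ and Lemma \ref{stable}. By the same lemma the fibres of $\wh q$ are discrete $G$-orbits. So Lemma \ref{sub} applies with $Y=\wh Y$, and shows that $(\wh Y,\wh p,\wh q)$ is a monodromy extension. The map $\wh q$ is a completed covering by construction. By (B2), the threads of the covering $p'$ over $x\in X$ are the threads $\xi\in\wh Y$ with $\wh p(\xi)=x$, and the two topologies agree. So $\wh p$ is the completion of $p'$.

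(b)$\Rightarrow$(c). By uniqueness of the completion, $Y=\wh Y$. Fix a bounded metric on $Z$, and put
\[
\rho(a,b)=\inf\{\diam q(K):K\subset Y\text{ is connected and }a,b\in K\}.
\]
This is a $G$-invariant pseudometric. A component of $q^{-1}(U)$ has $\rho$-diameter at most $\diam U$. If $B(q(y),r)\subset U$, then the $\rho$-ball of radius $r$ about $y$ lies in the $y$-component of $q^{-1}(U)$. Hence $\rho$ is a metric that induces the topology of $Y$.

(c)$\Rightarrow$(a). Let $\delta$ be an invariant metric, $z\in Z$ and $y\in q^{-1}\{z\}$. By discreteness there is $r>0$ such that $\delta(y,gy)>2r$ whenever $gy\ne y$. The balls of radius $r$ about the points of $Gy$ are then disjoint, and their union is the preimage of the open set $q(B(y,r))$. Let $U\subset q(B(y,r))$ be a domain containing $z$. The $y$-component of $q^{-1}(U)$ lies in $B(y,r)$, so every $g$ that preserves it fixes $y$. With Proposition \ref{nec} this gives
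\[
G_{\xi_y(U)}\subset G_y\subset G_{\xi_y}.
\]
By Lemma \ref{dict}, $f$ is stable at $z$.

By Lemma \ref{stable}, $\wh q^{-1}\{z\}=G\xi_y$, and $\wh p$ maps this set into $X$ by (A1). Since $z$ is arbitrary and $\wh p$ is surjective, $\wh X=X$.
\end{proof}

\begin{Rem}
The definition of a monodromy representation in \cite{A} does not explicitly require $Y$ to contain our particular $Y'$. This makes no difference to existence. For any normal covering of a covering set that factors through $f$, the group $G_{\xi(U)}$ still maps onto $M(\gamma,U)$. If its completion gives orbit maps onto $X$ and $Z$, the proof of Lemma \ref{stable} shows that $f$ is stable, and the surjectivity of $\wh p$ shows that $\wh X=X$.
\end{Rem}

\subsection{Path lifting and metrization}
Path lifting is known for discontinuous actions with finite stabilizers \cite[Proposition 1.5]{BH}. The proof there, like the one in \cite{A}, is an induction on the order of the stabilizer. Our stabilizers may be infinite, and we use completeness instead.

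\begin{Prop}\label{lift}
Let $(Y,p,q)$ be a monodromy representation, $\alpha\colon[0,1]\to Z$ a path and $y_0\in q^{-1}\{\alpha(0)\}$. Then $\alpha$ has a lift by $q$ that starts at $y_0$.
\end{Prop}
\begin{proof}
We have $Y=\wh Y$, and every point of $Z$ has a stable neighbourhood. Fix a metric on $Z$. A \emph{link} consists of an interval $[a,b]$, a domain $U\supset\alpha[a,b]$, a component $D$ of $q^{-1}(U)$, and points $y_a,y_b\in D$ over $\alpha(a),\alpha(b)$, where $U$ is a stable neighbourhood of $\alpha(a)$ or of $\alpha(b)$. A \emph{chain} is a finite sequence of links over consecutive intervals, with matching points at common endpoints.

\emph{Existence of chains.} Let $U\supset\alpha[a,b]$ be a domain, $y_a$ a point over $\alpha(a)$, and $\varepsilon>0$. For each $t\in[a,b]$ choose a stable neighbourhood $U_t\subset U$ of $\alpha(t)$ of diameter less than $\varepsilon$. By Cousin's lemma, $[a,b]$ has a subdivision into finitely many intervals $J$, each containing a point $t$ with $\alpha(J)\subset U_t$. Cut each $J$ at this point $t$. Since every component of $q^{-1}(U_t)$ is mapped onto $U_t$, we can choose points over the division points one after another. This gives a chain over $[a,b]$ that starts at $y_a$, with domains contained in $U$ and of diameter less than $\varepsilon$.

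\emph{Refinement of a link.} Consider a link in which $U$ is a stable neighbourhood of $\alpha(a)$. Construct a chain from $y_a$ as above. Its components lie in $D$, and it ends at a point $y'\in D$ over $\alpha(b)$. Choose $g\in G$ with $gy'=y_b$. Then $gD=D$. Since $y_a$ is the only point of $D$ over $\alpha(a)$, we have $gy_a=y_a$. So the image of the chain under $g$ runs from $y_a$ to $y_b$ inside $D$. If $U$ is a stable neighbourhood of $\alpha(b)$, we argue from the other end.

\emph{The limit.} Start with a chain over $[0,1]$ from $y_0$, and refine all links repeatedly, so that the domains at level $j$ have diameter less than $1/j$. Given $t$, take a nested sequence of links, one at each level, whose intervals contain $t$. Their domains form a decreasing neighbourhood basis at $\alpha(t)$. Their components therefore determine a thread $\beta(t)$ over $\alpha(t)$, which lies in all of them. The sequence fails to be unique only if $t$ is a division point at some level, and then every choice gives $\beta(t)=y_t$. Hence $\beta$ is well defined, $\beta(0)=y_0$, and $\beta[a,b]\subset D$ for every link.

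The one or two intervals of level $j$ that contain $t$ form a neighbourhood of $t$ in $[0,1]$. For large $j$ their components lie in any given basic neighbourhood of $\beta(t)$. So $\beta$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Path lifting is Proposition \ref{lift}. The function $d^*$ is a $G$-invariant pseudometric, a priori with values in $[0,\infty]$, and $d^*(a,b)\ge d(q(a),q(b))$.

Let $z=q(y)$. Open $d$-balls are domains, so $B(z,r)$ is a stable neighbourhood of $z$ for small $r$. Let $D$ be the $y$-component of $q^{-1}(B(z,r))$. We claim that
\[
D=\{w:d^*(y,w)<r\}.
\]
A path from $y$ whose projection is shorter than $r$ stays in $D$, which gives one inclusion. Conversely, let $w\in D$. Join $z$ to $q(w)$ by a path shorter than $r$, and lift it from $y$. The lift ends at a point $w'\in D$. Choose $g\in G$ with $gw'=w$. Then $gD=D$ and $gy=y$, so $d^*(y,w)=d^*(y,w')<r$.

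By the claim, $d^*$ separates points and induces the topology of $Y$. It is finite because $Y$ is connected. For a path $\beta$ in $Y$ we have
\[
d(q\beta(s),q\beta(t))\le d^*(\beta(s),\beta(t))\le\ell(q\circ\beta|[s,t]).
\]
So $q$ preserves lengths, and $d^*$ is a length metric.

Suppose that $d$ is complete and $(y_j)$ is a $d^*$-Cauchy sequence. Then $q(y_j)$ converges to a point $z$. For each $r>0$, almost all $y_j$ lie in a single component of $q^{-1}(B(z,r))$. These components determine a thread, which is the limit of $(y_j)$.
\end{proof}

\section{Existence of locally compact monodromy representations}\label{lcs}

In this section we prove Theorem \ref{lc}. The main step is the following.

\begin{Prop}\label{types}
Condition \textup{(a)} of Theorem \ref{lc} implies condition \textup{(b)}.
\end{Prop}
\begin{proof}
Put $q=f\circ p$, and let $\Gamma$ be a group of homeomorphisms whose orbits are the fibres of $q$. Fix $z\in Z$ and $y\in q^{-1}\{z\}$. Choose a relatively compact open set $W\ni y$ with $\overline W\cap q^{-1}\{z\}=\{y\}$, and a domain $U$ with $z\in U\subset q(W)\setminus q(\partial W)$. Put $D=W\cap q^{-1}(U)$. Then $q\colon D\to U$ is an open proper surjection with finite fibres, and $\Gamma D=q^{-1}(U)$.

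\emph{The components.} For $g\in\Gamma$, the map $p_g:=p\circ g|D\colon D\to f^{-1}(U)$ is open and proper. So $E_g:=p_g(D)$ is a union of components of $f^{-1}(U)$. The map $f\colon E_g\to U$ is proper, and hence each of these components is mapped onto $U$. But $E_g$ has only one point over $z$. Thus $E_g$ is a single component, and it is a normal neighbourhood of $p(gy)$. As $p$ is surjective, every component of $f^{-1}(U)$ is one of the sets $E_g$.

If $z\notin f(B_f)$, then all these normal neighbourhoods have degree one, so $U$ is evenly covered. Since $z$ was arbitrary, $Z':=Z\setminus f(B_f)$ is open and $f$ is a covering over it. By (B1), $Z'$ is a covering set.

\emph{Finiteness.} Let $z$ again be any point, and put $U'=U\cap Z'$. Consider
\[
P=\{(a,b)\in D\times D:q(a)=q(b)\in U'\},\qquad R_g=\{(a,b)\in P:p_g(a)=p_g(b)\}.
\]
The projection $P\to U'$ is open and proper. Each $R_g$ is open and closed in $P$, because $f$ is a covering over $U'$. The symmetric difference of $R_g$ and $R_{g'}$ therefore projects to an open and closed subset of the connected set $U'$. It follows that $R_g$ is determined by its intersection with one fixed fibre of $P\to U'$. This fibre is finite, so only finitely many relations $R_g$ occur.

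Since $p_g$ is open, $E_g\cap X'$ is the quotient of $D\cap q^{-1}(U')$ by $R_g$. So if $R_g=R_{g'}$, then $E_g\cap X'$ and $E_{g'}\cap X'$ are homeomorphic over $U'$. Such a homeomorphism extends to threads. By Lemma \ref{proper} it gives a homeomorphism $E_g\to E_{g'}$ over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
The implication (a)$\Rightarrow$(b) is Proposition \ref{types}, and (d)$\Rightarrow$(a) is trivial.

(b)$\Rightarrow$(c). The image of $f$ is open and closed, so $f$ is surjective. For $U$ as in (b), the set $f(B_f)\cap U$ is a finite union of closed subsets of $U$. So $Z'=Z\setminus f(B_f)$ is open, and it is a covering set by (B1) and (B3). By Lemma \ref{proper}, $\wh X=X$. The monodromy of a loop in $U\cap Z'$ is determined by its action on one component from each class. There are finitely many classes, each of finite degree, so $M(\gamma,U)$ is finite.

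(c)$\Rightarrow$(d). The groups $M(\gamma,V)$ decrease with $V$ and are finite for $V\subset U$, so $f$ is stable. By Theorem \ref{rep}, $\wh Y$ gives a monodromy representation. Let $D$ be a component of $\wh q^{-1}(U)$. Then $\wh q\colon D\to U$ is the orbit map of $G_D$, which is finite by Lemma \ref{dict}. Such a map is closed and has finite fibres, so it is proper. Hence $D$ is locally compact.
\end{proof}

\section{Examples}\label{exs}

In this section we prove Theorem \ref{examples}. Spheres, balls and discs are round. We use the following local consequence of Lemmas \ref{proper}, \ref{dict} and \ref{stable}: if condition (b) of Theorem \ref{lc} holds at $z$, then $M(\gamma,U)$ is finite, $f$ is stable at $z$, and every ray to $z$ is adapted.

\subsection{Sums of double covers}
Let $\Omega\subset\R^n\subset S^n$ be an open ball about $0$. Let $L_0,L_1,\dots$ be $(n-2)$-spheres in $\Omega$ whose union $L$ is compact; for $n=2$ they are pairs of points. Let $E_k\to S^n$ be the double cover branched over $L_k$. Then $E_k$ is an $n$-sphere, and it has two disjoint sheets over $S^n\setminus\Omega$.

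Fix disjoint closed $(n-1)$-discs $\Delta_0,\Delta_1$ outside $\overline\Omega$. For every $k$, slit one sheet of $E_k$ and one sheet of $E_{k+1}$ along $\Delta_j$, where $j\equiv k\pmod 2$, and reglue them crosswise. The result $X$ is a connected sum of spheres arranged along a half-line, so $X\approx\R^n$. We obtain a branched cover $f\colon X\to S^n$ of local index at most two, with
\[
f(B_f)=L\cup\partial\Delta_0\cup\partial\Delta_1 .
\]
This set is closed. Over a small ball about any point, all components of the preimage are proper. So $Z'=S^n\setminus f(B_f)$ is a covering set, and $f$ is a completed covering by Lemma \ref{proper}. Condition (b) of Theorem \ref{lc} holds at all points outside $L$.

Whether a ray is adapted depends only on its tail, so at points of $L$ we may use rays in $\Omega$. The monodromy of a loop $\alpha$ in $\Omega\cap Z'$ is its sequence of linking numbers modulo two,
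\[
\big(\mathrm{lk}(\alpha,L_k)\big)_{k\ge0}\in\prod_{k\ge0}\Z/2 .
\]
Here the $k$-th unit vector $e_k$ interchanges the two points of the fibre in $E_k$. Consequently:
\begin{itemize}
\item[$(*)$] a ray $\gamma$ to $z\in L$ is adapted if and only if, for each $k$ with $z\in L_k$, some element of $I(\gamma)$ has non-zero $k$-th coordinate.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{examples}\textup{(a)} and \textup{(d)}]
Choose the spheres so that $L_j\cap L_k=\{0\}$ for $j\ne k$ and $\diam L_k\to0$. A loop in $\Omega\cap Z'$ avoids a ball about $0$, and this ball contains almost all $L_k$. So the monodromy of the loop has finite support.

Let $n=2$ and $L_k=\{0,z_k\}$. Let $\gamma$ be a ray to $0$, and $U\subset\Omega$ a disc about $0$. If $\alpha$ is a loop in $U\cap Z'$ and $z_k\notin U$, then $\mathrm{lk}(\alpha,L_k)$ is the winding number of $\alpha$ about $0$, modulo two. Thus an element of $M(\gamma,U)$ has the same coordinate at all $k$ with $z_k\notin U$. Letting $U$ shrink, we see that every element of $I(\gamma)$ is a constant sequence. As it has finite support, it is zero. By $(*)$ no ray to $0$ is adapted, and by Theorem \ref{main} there is no monodromy extension.

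For $n\ge3$ take the product of this map with the identity of $\R^{n-2}$. A ray in the product has the same inertia group as its projection to $S^2$, so the same conclusion holds. This proves (a).

Now perform the construction itself in dimension $n\ge3$, for instance with mutually tangent spheres in a hyperplane. Every ball $U\subset\Omega$ about $0$ contains points of $L_k\setminus\{0\}$, and a small meridian at such a point has monodromy $e_k$. So $M(\gamma,U)=\bigoplus_k\Z/2$ for all such $U$. Thus $f$ is stable at $0$, and these groups are infinite. At every other point condition (b) of Theorem \ref{lc} holds. Now (d) follows from Theorems \ref{rep} and \ref{lc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}\textup{(b)}]
Fix $L_0$, and choose pairwise disjoint spheres $L_k$, $k\ge1$, with $\diam L_k\to0$, as follows. For $n=2$ they are disjoint from $L_0$ and converge to a point of $L_0$. For $n\ge3$ the sphere $L_k$ touches $L_0$ at a single point $z_k$, and the points $z_k$ are dense in $L_0$. Such spheres can be chosen successively in the hyperplane of $L_0$.

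Let $\gamma$ be a ray to $z\in L$, and $U\subset\Omega$ a ball about $z$. We claim that
\[
M(\gamma,U)=\langle e_k:L_k\cap U\ne\varnothing\rangle .
\]
A loop in $U\cap Z'$ does not link the spheres that miss $U$. It avoids a neighbourhood of $L_0$, so it links only finitely many of the others. This gives one inclusion. If $k\ge1$ and $L_k$ meets $U$, then a small meridian at a point of $(L_k\cap U)\setminus L_0$ has monodromy $e_k$. If $L_0$ meets $U$, push a meridian of $L_0$ into $U\cap Z'$. Its monodromy is $e_0$ plus finitely many of the vectors $e_k$ already obtained. The claim follows.

Hence $I(\gamma)=\langle e_k:z\in L_k\rangle$. By $(*)$ and Theorem \ref{main}, $f$ has a monodromy extension. At a point where the spheres $L_k$ accumulate, $I(\gamma)$ is finite and all the groups $M(\gamma,U)$ are infinite. So $f$ is not stable, and it has no monodromy representation by Theorem \ref{rep}.

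Let $n\ge3$, and suppose that $(Y,p,q)$ is a metrizable monodromy extension. Since $Y'$ is separable and dense, $Y$ has a countable basis $(V_i)$. Put
\[
A_i=\{z\in S^n:\#(V_i\cap q^{-1}\{z\})=1\}.
\]
As $q$ is open and $Y$ is Hausdorff, the set of points with at least one preimage in $V_i$ is open, and so is the set of points with at least two. Hence $A_i$ is an $F_\sigma$-set. The sets $A_i$ cover $S^n$ because $q$ is discrete. By Baire's theorem some $A_i$ contains a non-empty relatively open set $J\subset L_0$.

Choose $z_k\in J$. Let $y\in V_i$ and $x\in E_k$ be the points over $z_k$, and choose $g\in G$ with $p(gy)=x$. Then $p(gV_i)$ is a neighbourhood of $x$. So it contains both points of $E_k$ over any $z'\in J\setminus\{z_k\}$ that is close enough to $z_k$. Such points $z'$ exist because $\dim L_0\ge1$. But $gV_i$ has only one point over $z'$, a contradiction.
\end{proof}

\subsection{An incomplete map}
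\begin{proof}[Proof of Theorem \ref{examples}\textup{(c)}]
Let $\Pi\subset\R^n$ be a hyperplane through $0$. Choose pairwise disjoint closed $(n-1)$-discs $\Delta_k\subset\Pi$, $k\ge0$, with $0\in\partial\Delta_0$ and $\Delta_k\to\{0\}$ as $k\to\infty$. Take copies $S_0,S_1,\dots$ of $S^n$, and join $S_k$ to $S_{k+1}$ crosswise along $\Delta_k$. This gives a branched cover $f\colon X\to S^n$ of local index at most two, with $X\approx\R^n$. The set $f(B_f)=\bigcup_k\partial\Delta_k$ is closed. A small ball about a point $z\ne0$ meets at most one disc. So $S^n\setminus f(B_f)$ is a covering set, and all rays to points $z\ne0$ are adapted.

Let $\gamma$ be a segment that approaches $0$ perpendicularly to $\Pi$. It has one lift in each $S_k$, and all the lifts converge. Only the lifts in $S_0$ and $S_1$ have a common limit. In any ball $U$ about $0$ there is a loop, based on the tail of $\gamma$, that crosses $\Pi$ once through the interior of $\Delta_0$ and returns through a point of $\Pi$ outside all the discs. Its monodromy is the transposition of $S_0$ and $S_1$. This transposition therefore belongs to $I(\gamma)$, and $\gamma$ is adapted. By Theorem \ref{main}, $f$ has a monodromy extension.

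For each ball $U$ about $0$, the copies of $U$ in the spheres $S_k$ with $k$ large all lie in one component of $f^{-1}(U)$. These components are nested, so they define a thread of $\wh X$. They all have infinite degree, so by (B2) and (B3) this thread is not a point of $X$. Hence $f$ is not a completed covering.
\end{proof}

\end{document}
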